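\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mogulskii's theorem on complete Riemannian manifolds\\
via the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
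\maketitle

\begin{abstract}
Kraaij, Redig and Versendaal extended Mogulskii's theorem to geodesic random
walks on complete Riemannian manifolds, using nonlinear semigroups and viscosity
solutions. We show that their theorem, in its full generality, follows from the
Euclidean one by the contraction principle. A geodesic random walk is the
development of a Euclidean random walk, and development becomes continuous once
the length of the Euclidean walk is recorded as an extra coordinate. The
continuity comes from one application of Gronwall's inequality. We also deduce
Cram\'er's theorem for geodesic random walks with unbounded increments.

\medskip
\noindent\textit{keywords}: large deviations, Mogulskii's theorem, Cram\'er's
theorem, geodesic random walks, Cartan development, contraction principle
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi_1,\xi_2,\ldots$ be independent, identically distributed vectors in
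$\RR^k$ whose log moment generating function $\Lambda$ is finite, and let
$\Lambda^*$ be its Legendre transform. By Cram\'er's theorem, the average of the
first $n$ vectors is close to $x$ with probability roughly $e^{-n\Lambda^*(x)}$.
Mogulskii's theorem \cite{Mog,DZ} describes the whole trajectory:
\[
\PP\Big(\frac1n\sum_{i\le n\,\cdot}\xi_i\approx\gamma\Big)
\approx\exp\Big(-n\int\Lambda^*(\dot\gamma(t))\ud t\Big).
\]

On a Riemannian manifold $M$, sums are replaced by the geodesic random walks of
J{\o}rgensen \cite{Jor}. From its current position $x$, the walk draws a tangent
vector $X$ with law $\mu_x$ and moves to $\Exp_x(X/n)$. Kraaij, Redig and
Versendaal \cite{KRV} proved that Mogulskii's theorem holds for these walks on
every complete manifold, provided that the family $\{\mu_x\}$ is invariant under
parallel transport. From this they derived a version of Cram\'er's theorem.

Their proof runs through the theory of Feng and Kurtz \cite{FK}. It needs
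convergence of nonlinear generators, a containment function, a comparison
principle for viscosity solutions of a Hamilton--Jacobi equation, and a control
representation of the limiting semigroup. Versendaal \cite{Ver19} later proved
Cram\'er's theorem directly, for bounded and centred increments, by cutting the
walk into short pieces and estimating curvature errors with Jacobi fields. That
method was extended to randomly weighted walks with bounded increments in
\cite{Ver26}.

We give a short proof of the path space theorem of \cite{KRV}, with a random
starting point, unbounded increments, an infinite time horizon and no curvature
assumption. It rests on three observations.
\begin{enumerate}[(i)]
\item Rolling $M$ along a Euclidean random walk produces exactly the geodesic
random walk. This operation, called development, also turns the Euclidean rate
function into the Riemannian one.
\item Development is continuous for uniform convergence of paths as long as their
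lengths stay bounded.
\item The length of a random walk is again a random walk, with increments
$|\xi_i|$.
\end{enumerate}
We therefore apply the classical theorem to the increments
$(\xi_i,|\xi_i|)\in\RR^{k+1}$ and use the contraction principle. Apart from that
theorem, the proof uses only textbook facts about large deviations, ordinary
differential equations and manifolds. No result of \cite{KRV} is used.

Several of the ingredients have a history. Development is due to Cartan and is a
standard tool for Brownian motion on manifolds \cite{Hsu}. It is used in
\cite[Section~6]{KRV}, together with a Whitney embedding, to prove Schilder's
theorem, and \cite[Section~4.3]{KRV} notes that the increments of the walk can be
obtained by transporting vectors from one tangent space. The estimate behind (ii)
is classical, see \cite[Chapter~3]{FV}. Enlarging a driving signal so that the
contraction principle applies is the strategy of Ledoux, Qian and Zhang
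\cite{LQZ}, who add the L\'evy area to Brownian motion. Closest to our approach is
the work of Huang, Wei and Duan \cite{HWD}. They transfer large deviation
principles from Euclidean semimartingales, including processes of finite
variation, to their developments from a fixed frame. They do so through a general
large deviation theorem for equations driven by semimartingales. Here (ii) and
(iii) take the place of such a theorem. Our contribution is the proof and not the
statements. We do not revisit Schilder's theorem, which is classical and concerns
paths of infinite length.

Section~\ref{sec:notation} fixes notation and lists the standard facts we use.
Geodesic random walks are defined in Section~\ref{sec:walks}, and the two theorems
are stated in Section~\ref{sec:main}. Mogulskii's theorem is proved in
Section~\ref{sec:mogulskii}. Section~\ref{sec:cramer} derives Cram\'er's theorem
from it.

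\section{Notation and standard notions}\label{sec:notation}

\subsection{Paths, frames and development}\label{sec:geometry}

Throughout, $M$ is a connected, complete Riemannian manifold of dimension $k$,
with distance $d$ and Levi-Civita connection $\nabla$. We identify covectors with
vectors by means of the metric.

Write $\RR^+=[0,\infty)$. The spaces $C(\RR^+;M)\subseteq D(\RR^+;M)$ of
continuous and c\`adl\`ag paths carry the topology of uniform convergence on
bounded intervals, given by the metric
\[
\rho(\gamma,\tilde\gamma)=\sum_{T=1}^\infty2^{-T}
\min\Big\{1,\sup_{t\le T}d(\gamma(t),\tilde\gamma(t))\Big\}.
\]
We write $\AC(\RR^+;M)$ for the paths that are absolutely continuous on bounded
intervals, and $\AC_0$ for the paths $w\in\AC(\RR^+;\RR^k)$ with $w(0)=0$.

A \emph{frame} at $x$ is a linear isometry $u:\RR^k\to T_xM$. The frames form a
manifold $OM$. The projection $\pi:OM\to M$ is proper, because the orthogonal
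group $O(k)$ is compact. For $e\in\RR^k$, let $H(u)e\in T_uOM$ be the horizontal
lift of $ue$. It is smooth in $u$ and linear in $e$ \cite[Section~2.1]{Hsu}. Given
$u_0\in OM$ and $w\in\AC_0$, consider the equation
\begin{equation}\label{eq:dev}
\dot u(t)=H(u(t))\,\dot w(t),\qquad u(0)=u_0.
\end{equation}
It says that the curve $\gamma=\pi\circ u$ has velocity $\dot\gamma=u\dot w$ and
that the frame $u$ is parallel along $\gamma$.

Since $H$ is smooth and $\dot w$ is locally integrable, \eqref{eq:dev} has a
unique maximal absolutely continuous solution. Frames are isometries, so
\begin{equation}\label{eq:length}
d(\gamma(0),\gamma(t))\le\int_0^t|\dot w(s)|\ud s.
\end{equation}
Closed balls in $M$ are compact by the Hopf--Rinow theorem. Hence $u$ stays in a
compact set on bounded time intervals and exists for all time. The curve
$\Phi(u_0,w):=\gamma$ is the \emph{development} of $w$ from $u_0$.

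Conversely, let $\gamma\in\AC(\RR^+;M)$ and let $u_0$ be a frame at $\gamma(0)$.
Then there is exactly one $w\in\AC_0$ with $\Phi(u_0,w)=\gamma$. It is given by
$\dot w=u^{-1}\dot\gamma$, where $u$ is the parallel transport of $u_0$ along
$\gamma$.

\subsection{Large deviation principles}

Random elements $Y_n$ of a metric space satisfy the \emph{large deviation
principle} (LDP) with \emph{good rate function} $J$, taking values in
$[0,\infty]$, if the sets $\{J\le c\}$ are compact for $c<\infty$ and
\[
\limsup_{n\to\infty}\frac1n\log\PP(Y_n\in F)\le-\inf_FJ,\qquad
\liminf_{n\to\infty}\frac1n\log\PP(Y_n\in O)\ge-\inf_OJ
\]
for all closed $F$ and open $O$. The function $J$ is then unique
\cite[Lemma~4.1.4]{DZ}. For such a sequence we use four standard facts.
\begin{enumerate}[(L1)]
\item \emph{Contraction} \cite[Theorem~4.2.1]{DZ}. If $f$ is a continuous map into
a metric space, then $f(Y_n)$ satisfies the LDP with good rate function
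$z\mapsto\inf\{J(y):f(y)=z\}$.
\item \emph{Restriction} \cite[Lemma~4.1.5]{DZ}. If all $Y_n$ take values in a
subset that contains $\{J<\infty\}$, then the same LDP holds in that subset.
\item \emph{Products} \cite{LS}, \cite[Exercises~4.1.10 and~4.2.7]{DZ}. If $Y_n'$
is independent of $Y_n$ and satisfies the LDP with good rate function $J'$, and
both spaces are Polish, then $(Y_n,Y_n')$ satisfies the LDP with good rate
function $J(y)+J'(y')$.
\item \emph{Exponential equivalence} \cite[Theorem~4.2.13]{DZ}. If
$\frac1n\log\PP(\mathrm{dist}(Y_n,Y_n')>\delta)\to-\infty$ for every $\delta>0$,
then $Y_n'$ satisfies the same LDP as $Y_n$.
\end{enumerate}

\subsection{Mogulskii's theorem in Euclidean space}

\begin{theorem}[Mogulskii]\label{thm:flat}
Let $\zeta_1,\zeta_2,\ldots$ be independent and identically distributed in
$\RR^m$, and suppose that $\Psi(p)=\log\EE e^{\inp{p}{\zeta_1}}$ is finite for all
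$p$. Let $Y_n$ be the piecewise linear path with
$Y_n(i/n)=\frac1n(\zeta_1+\dots+\zeta_i)$ for $i\ge0$. Then $Y_n$ satisfies the
LDP in $C(\RR^+;\RR^m)$. The rate function is good. It equals
$\int_0^\infty\Psi^*(\dot y(t))\ud t$ if $y\in\AC(\RR^+;\RR^m)$ and $y(0)=0$, and
it is infinite otherwise.
\end{theorem}

On $[0,1]$ this is \cite[Theorem~5.1.2 and Lemma~5.1.4]{DZ}. The identity
$Y_n(Tt)=TY_{nT}(t)$ extends it to $[0,T]$ for integer $T$, and the
Dawson--G\"artner theorem \cite[Theorem~4.6.1]{DZ} extends it to $\RR^+$.

\section{Geodesic random walks}\label{sec:walks}

\subsection{The walk and its increments}

\begin{definition}
A family of probability measures $\mu_x$ on $T_xM$, $x\in M$, is \emph{consistent}
if parallel transport along any smooth curve from $x$ to $y$ maps $\mu_x$ to
$\mu_y$.
\end{definition}

The same then holds for piecewise smooth curves. We fix a consistent family and
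put
\[
\Lambda_x(p)=\log\int_{T_xM}e^{\inp pv}\mu_x(\mathrm dv),\qquad
\Lambda_x^*(v)=\sup_{p\in T_xM}\{\inp pv-\Lambda_x(p)\}\ge0.
\]

\begin{definition}\label{def:walk}
The \emph{rescaled geodesic random walk} starts at a random point $S^n_0$ and
moves by
\[
S^n_{i+1}=\Exp_{S^n_i}\big(\tfrac1nX^n_{i+1}\big),
\]
where, given $S_0^n,X_1^n,\ldots,X_i^n$, the increment $X^n_{i+1}$ has law
$\mu_{S^n_i}$. Its trajectory $Z_n$ and its geodesic interpolation $\hat Z_n$ are
\[
Z_n(t)=S^n_i,\qquad
\hat Z_n(t)=\Exp_{S_i^n}\big((t-\tfrac in)X^n_{i+1}\big),
\qquad i=\lfloor nt\rfloor.
\]
\end{definition}

\subsection{Adapted frames}

Use one arbitrary frame to pull the measure at its base point back to a measure
$\mu$ on $\RR^k$. Let $\Lambda$ be the log moment generating function of $\mu$.
Call a frame $u$ \emph{adapted} if it maps $\mu$ to $\mu_{\pi u}$. Let
$P\subseteq OM$ be the set of adapted frames, and let $G$ be the compact group of
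all $g\in O(k)$ that preserve $\mu$. Directly from the definitions,
\begin{equation}\label{eq:adapted}
\Lambda_{\pi u}(up)=\Lambda(p),\qquad\Lambda^*_{\pi u}(ue)=\Lambda^*(e)
\qquad(u\in P,\ p,e\in\RR^k).
\end{equation}

\begin{lemma}\label{lem:frames}
\begin{enumerate}[(a)]
\item Parallel transport along piecewise smooth curves preserves $P$.
\item Every point has an adapted frame $u$, and the set of all adapted frames at
that point is $uG$.
\item For $u\in P$ there are an open ball $B$ around $\pi u$ and a smooth section
$\sigma:B\to OM$ with values in $P$ and $\sigma(\pi u)=u$.
\item $P$ is closed in $OM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates consistency, and it gives an adapted frame at every point since
$M$ is connected. If $u$ is adapted, then $ug$ is adapted exactly when $g$
preserves $\mu$. This proves (b). For (c), transport $u$ along the radial
geodesics of a normal ball. Over this ball, $(y,g)\mapsto\sigma(y)g$ is a
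homeomorphism from $B\times O(k)$ to $\pi^{-1}(B)$ under which $P$ corresponds to
the closed set $B\times G$. Such balls cover $M$, which proves (d).
\end{proof}

\section{Main results}\label{sec:main}

The first theorem is \cite[Theorem~5.2]{KRV}.

\begin{theorem}[Mogulskii's theorem on a Riemannian manifold]\label{thm:mog}
Let $M$ be a connected, complete Riemannian manifold, and let $\{\mu_x\}$ be a
consistent family with $\Lambda_x(p)<\infty$ for all $x$ and $p$. Suppose that
$Z_n(0)$ satisfies the LDP in $M$ with good rate function $I_0$. Then $Z_n$
satisfies the LDP in $D(\RR^+;M)$, and $\hat Z_n$ satisfies it in $C(\RR^+;M)$,
with good rate function
\[
I(\gamma)=
\begin{cases}
I_0(\gamma(0))+\displaystyle\int_0^\infty
\Lambda^*_{\gamma(t)}(\dot\gamma(t))\ud t&\text{if }\gamma\in\AC(\RR^+;M),\\[1ex]
\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remark}
In \cite{KRV} the result is stated in $C(\RR^+;M)$ and proved for the step paths
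$Z_n$ in the Skorokhod topology. Theorem~\ref{thm:mog} covers both formulations.
Indeed, $\rho$ induces a finer topology than the Skorokhod topology, so the LDP in
the latter follows from (L1).
\end{remark}

The second theorem is \cite[Theorem~5.5]{KRV}.

\begin{theorem}[Cram\'er's theorem on a Riemannian manifold]\label{thm:cramer}
In the setting of Theorem~\ref{thm:mog}, let all walks start at a fixed point
$x_0$. Then $S_n^n=Z_n(1)$ satisfies the LDP in $M$ with good rate function
\[
I_M(x)=\min\{\Lambda^*_{x_0}(v):v\in T_{x_0}M,\ \Exp_{x_0}v=x\}.
\]
\end{theorem}

\section{Proof of Mogulskii's theorem via development}\label{sec:mogulskii}

We first show that development is continuous on paths of bounded length and
preserves the cost of a path. We then write the walk as a development and apply
the contraction principle.

\subsection{Continuity of development}

By Whitney's theorem we may regard $OM$ as an embedded submanifold of some
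$\RR^N$. Write $\|\cdot\|_T$ for the supremum norm on $[0,T]$.

\begin{lemma}\label{lem:cont}
Let $K\subseteq OM$ be compact and let $T,R>0$. There is a constant $C$ with the
following property. If $u$ and $\tilde u$ start in $K$ and solve \eqref{eq:dev}
for paths $w,\tilde w\in\AC_0$ of length at most $R$ on $[0,T]$, then
\[
\|u-\tilde u\|_T\le C\big(|u(0)-\tilde u(0)|+\|w-\tilde w\|_T\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:length}, both solutions stay up to time $T$ in the compact set $K'$
of frames based within distance $R$ of $\pi(K)$. Extend $H|_{K'}$ to a smooth,
compactly supported map $\RR^N\to\RR^{N\times k}$, and let $c$ bound this map and
its Lipschitz constant. With $z=w-\tilde w$, integration by parts gives
\begin{align*}
u(t)-\tilde u(t)={}&u(0)-\tilde u(0)
+\int_0^t\big(H(u)-H(\tilde u)\big)\dot w\ud s\\
&+H(\tilde u(t))z(t)
-\int_0^t\Big(\frac{\mathrm d}{\mathrm ds}H(\tilde u)\Big)z\ud s.
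\end{align*}
Since $|\frac{\mathrm d}{\mathrm ds}H(\tilde u)|\le c^2|\dot{\tilde w}|$, for
$t\le T$ we obtain
\[
|u(t)-\tilde u(t)|\le|u(0)-\tilde u(0)|+(c+c^2R)\|z\|_T
+c\int_0^t|u-\tilde u|\,|\dot w|\ud s.
\]
Gronwall's inequality proves the claim with $C=(1+c+c^2R)e^{cR}$.
\end{proof}

\begin{lemma}\label{lem:cost}
If $u_0\in P$ and $w\in\AC_0$, then the solution $u$ of \eqref{eq:dev} stays in
$P$. Consequently $\gamma=\Phi(u_0,w)$ satisfies
$\Lambda^*_{\gamma(t)}(\dot\gamma(t))=\Lambda^*(\dot w(t))$ for almost every $t$.
\end{lemma}

\begin{proof}
If $w$ is piecewise linear, then $\gamma$ is piecewise smooth and
Lemma~\ref{lem:frames}(a) applies. On $[0,T]$, a general $w$ is the uniform limit
of its piecewise linear interpolations, which are no longer than $w$. So $u$ stays
in $P$ by Lemma~\ref{lem:cont} and Lemma~\ref{lem:frames}(d). The last claim
follows from $\dot\gamma=u\dot w$ and \eqref{eq:adapted}.
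\end{proof}

\subsection{The walk as a development}

We need an adapted frame at the random point $Z_n(0)$. A continuous choice need
not exist globally, so we choose one at random. Let $h$ be the Haar probability
measure on $G$. Given $Z_n(0)=x$, let $U_n=ug$, where $u$ is an adapted frame at
$x$ and $g$ has law $h$. By Lemma~\ref{lem:frames}(b) and (c), this conditional
law does not depend on $u$ and is measurable in $x$.

\begin{lemma}\label{lem:initial}
The frames $U_n$ satisfy the LDP in $P$ with good rate function $I_0\circ\pi$.
\end{lemma}

\begin{proof}
The map $\pi:P\to M$ is proper, and hence closed. Therefore $I_0\circ\pi$ has
compact level sets, and the upper bound for a closed set $F\subseteq P$ follows
from $\PP(U_n\in F)\le\PP(Z_n(0)\in\pi(F))$.

Let $O\subseteq P$ be open, let $u\in O$, and take $\sigma$ and $B$ from
Lemma~\ref{lem:frames}(c). After shrinking $B$, there is an open neighbourhood $V$
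of the identity in $G$ with $\sigma(y)g\in O$ for all $y\in B$ and $g\in V$. Then
\[
\PP(U_n\in O)\ge h(V)\,\PP(Z_n(0)\in B).
\]
As $h(V)>0$, this gives $\liminf\frac1n\log\PP(U_n\in O)\ge-I_0(\pi u)$.
\end{proof}

Let $\xi_1,\xi_2,\ldots$ be independent with law $\mu$, and independent of $U_n$.
Let $W_n\in\AC_0$ be the path with velocity $\xi_{i+1}$ on
$(\frac in,\frac{i+1}n)$.

\begin{lemma}\label{lem:walk}
The walk can be realised so that $\hat Z_n=\Phi(U_n,W_n)$ and
$|X_i^n|=|\xi_i|$ for all $i$.
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{eq:dev} for $(U_n,W_n)$, and put $\gamma=\pi\circ u$. On
$[\frac in,\frac{i+1}n]$ the velocity $\dot\gamma=u\xi_{i+1}$ is parallel. So
there $\gamma$ is the geodesic with initial velocity
$X^n_{i+1}:=u(\frac in)\xi_{i+1}$. The frame $u(\frac in)$ is adapted and is a
function of $U_n,\xi_1,\ldots,\xi_i$. Given these variables, $X^n_{i+1}$ therefore
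has law $\mu_{\gamma(i/n)}$, as Definition~\ref{def:walk} requires.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mog}}

\textit{Step 1: Adding the length as a coordinate.}
By \eqref{eq:adapted}, $\Lambda$ is finite. Since
$|\xi_1|\le\sqrt k\max_j|\xi_1^j|$, it follows that
\begin{equation}\label{eq:moments}
\EE e^{\lambda|\xi_1|}<\infty\qquad\text{for all }\lambda>0.
\end{equation}
Put $\ell_n(t)=\int_0^t|\dot W_n(s)|\ud s$. Then $(W_n,\ell_n)$ is the piecewise
linear walk in $\RR^{k+1}$ with increments $(\xi_i,|\xi_i|)$. By
\eqref{eq:moments} and Theorem~\ref{thm:flat}, it satisfies the LDP with a good
rate function $\hat J$. We do not need to compute $\hat J$. Theorem~\ref{thm:flat}
also applies to $W_n$ alone, so (L1) and the uniqueness of rate functions give
\begin{equation}\label{eq:marginal}
\inf_\ell\hat J(w,\ell)=\int_0^\infty\Lambda^*(\dot w(t))\ud t
\qquad(w\in\AC_0).
\end{equation}

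Every $(W_n,\ell_n)$ lies in the closed set of pairs $(w,\ell)$ with
\begin{equation}\label{eq:cone}
|w(t)-w(s)|\le\ell(t)-\ell(s)\qquad\text{for all }s\le t.
\end{equation}
The large deviation lower bound thus forces $\hat J=\infty$ outside this set. Let
$\cE$ consist of the pairs in $\AC(\RR^+;\RR^{k+1})$ that start at $0$ and satisfy
\eqref{eq:cone}. Then $\cE$ contains all $(W_n,\ell_n)$ as well as
$\{\hat J<\infty\}$. By Lemma~\ref{lem:initial}, (L3) and (L2), the triples
$(U_n,W_n,\ell_n)$ satisfy the LDP in $P\times\cE$ with good rate function
$I_0(\pi u)+\hat J(w,\ell)$.

\medskip
\textit{Step 2: Contraction.}
For $(w,\ell)\in\cE$, the length of $w$ on $[0,T]$ is at most $\ell(T)$. Along a
convergent sequence in $P\times\cE$, these lengths are therefore bounded and the
initial frames stay in a compact set. By Lemma~\ref{lem:cont}, the map
\[
P\times\cE\to C(\RR^+;M),\qquad(u,w,\ell)\mapsto\Phi(u,w),
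\]
is continuous. By Lemma~\ref{lem:walk}, (L1) and \eqref{eq:marginal}, $\hat Z_n$
satisfies the LDP with good rate function
\[
\gamma\mapsto\inf\Big\{I_0(\pi u)+\int_0^\infty\Lambda^*(\dot w(t))\ud t:
u\in P,\ w\in\AC_0,\ \Phi(u,w)=\gamma\Big\}.
\]
If $\gamma\notin\AC(\RR^+;M)$, there is no such pair $(u,w)$. If
$\gamma\in\AC(\RR^+;M)$, then each adapted frame at $\gamma(0)$ belongs to one
such pair, by Section~\ref{sec:geometry}. By Lemma~\ref{lem:cost}, every such pair
gives the value $I(\gamma)$. So the rate function is $I$.

\medskip
\textit{Step 3: Removing the interpolation.}
By (L1), the LDP for $\hat Z_n$ also holds in $D(\RR^+;M)$. For integer $T$,
\[
\rho(Z_n,\hat Z_n)\le2^{-T}+\frac1n\max_{i\le nT}|\xi_i|.
\]
Given $\delta>0$, choose $T$ with $2^{-T}\le\delta$. Then for every $\lambda>0$,
\[
\PP\big(\rho(Z_n,\hat Z_n)>2\delta\big)
\le nT\,e^{-\lambda\delta n}\,\EE e^{\lambda|\xi_1|}.
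\]
By \eqref{eq:moments} we may take $\lambda$ arbitrarily large, so (L4) gives the
LDP for $Z_n$. \qed

\section{Proof of Cram\'er's theorem}\label{sec:cramer}

By contraction, it remains to show that geodesics are the cheapest curves with
given endpoints. In \cite[Section~8.4]{KRV} this is argued by Jensen's inequality.
However, the geodesic obtained by averaging the transported velocities of a curve
need not reach the endpoint of that curve, so we give a different argument. It
adapts the familiar fact that a Finsler norm invariant under parallel transport
has the geodesics of the connection as extremals; see \cite{Mat} and the
references there.

\subsection{Geodesics minimise the cost}

We use Tonelli's classical existence and regularity theorem in the following form
\cite[Appendix~B]{FF}.

\begin{theorem}[Tonelli]\label{thm:tonelli}
Let $L:TM\to\RR$ be smooth, with positive definite Hessian on each fibre. Suppose
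that for every $a>0$ the function $L(v)-a|v|$ is bounded below on $TM$. Then among
the absolutely continuous curves $[0,1]\to M$ with given endpoints, some smooth
curve minimises $\int_0^1L(\dot\gamma(t))\ud t$.
\end{theorem}

\begin{proposition}\label{prop:geodesic}
Let $\gamma:[0,1]\to M$ be an absolutely continuous curve from $x_0$ to $x$ with
$A:=\int_0^1\Lambda^*_{\gamma(t)}(\dot\gamma(t))\ud t<\infty$. Then there is
$v\in T_{x_0}M$ with $\Exp_{x_0}v=x$ and $\Lambda_{x_0}^*(v)\le A$.
\end{proposition}

\begin{proof}
For $\eps>0$, let $f_\eps$ be the Legendre transform of
$\Lambda+\frac\eps2|\cdot|^2$. The latter function is smooth and strongly convex,
so its gradient is a diffeomorphism of $\RR^k$, with inverse $\nabla f_\eps$.
Hence $f_\eps$ is smooth with positive definite Hessian. It is superlinear because
$\Lambda$ is finite, and $f_\eps\uparrow\Lambda^*$ as $\eps\downarrow0$. It is also
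$G$-invariant, so
\[
L_\eps(ue):=f_\eps(e)\qquad(u\in P,\ e\in\RR^k)
\]
defines a function on $TM$. This function is smooth by Lemma~\ref{lem:frames}(c)
and satisfies the hypotheses of Theorem~\ref{thm:tonelli}. Let $\eta$ be a smooth
minimiser for $L_\eps$ from $x_0$ to $x$.

We claim that $\eta$ is a geodesic. Take an adapted parallel frame $u$ along
$\eta$ and a smooth $\phi:[0,1]\to\RR^k$ with $\phi(0)=\phi(1)=0$. Put
\[
\eta_s(t)=\Exp_{\eta(t)}\big(s\,u(t)\phi(t)\big).
\]
Let $u_s(t)$ be the parallel transport of $u(t)$ along $s\mapsto\eta_s(t)$, and
let $e_s=u_s^{-1}\dot\eta_s$. The frames $u_s(t)$ are adapted, so
$L_\eps(\dot\eta_s)=f_\eps(e_s)$. Since the connection is torsion free, at $s=0$
we have
\[
\partial_se_s=u^{-1}\nabla_s\partial_t\eta_s
=u^{-1}\nabla_t\partial_s\eta_s=u^{-1}\nabla_t(u\phi)=\dot\phi.
\]
Minimality now gives $\int_0^1\inp{\nabla f_\eps(e_0)}{\dot\phi}\ud t=0$ for all
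such $\phi$. Thus $\nabla f_\eps(e_0)$ is constant in $t$, and so is $e_0$. This
means that $\dot\eta=ue_0$ is parallel, which proves the claim.

It follows that
$L_\eps(\dot\eta(0))=\int_0^1L_\eps(\dot\eta)\ud t
\le\int_0^1L_\eps(\dot\gamma)\ud t\le A$. The sets
\[
\{v\in T_{x_0}M:\Exp_{x_0}v=x,\ L_\eps(v)\le A\}
\]
are therefore nonempty. They are compact and decrease as $\eps\downarrow0$. Any
$v$ in their intersection has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cramer}}

Apply Theorem~\ref{thm:mog} with $I_0(x_0)=0$ and $I_0=\infty$ elsewhere. The map
$\gamma\mapsto\gamma(1)$ is continuous for $\rho$. By (L1), $Z_n(1)$ satisfies the
LDP with good rate function $\tilde I(x)=\inf\{I(\gamma):\gamma(1)=x\}$.

The minimum defining $I_M(x)$ is attained, because $\Exp_{x_0}^{-1}(x)$ is closed
and nonempty and $\Lambda^*_{x_0}$ has compact level sets. Since
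$\Lambda_y^*\ge0$ for all $y$, Proposition~\ref{prop:geodesic} gives
$\tilde I(x)\ge I_M(x)$.

Conversely, let $v$ attain the minimum and let $u_0$ be an adapted frame at $x_0$.
Let $w\in\AC_0$ have velocity $u_0^{-1}v$ up to time $1$ and velocity $\EE\xi_1$
afterwards. Then $\gamma=\Phi(u_0,w)$ has $\gamma(1)=\Exp_{x_0}v=x$. As
$\Lambda^*(\EE\xi_1)=0$, Lemma~\ref{lem:cost} gives
$I(\gamma)=\Lambda_{x_0}^*(v)$. Hence $\tilde I(x)\le I_M(x)$. \qed

\end{document}
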